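\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Span}{span}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{prm}{Problem}

\begin{document}

\title[Multilinear power-central polynomials]{A short proof that multilinear
polynomials are not power-central on matrices of size at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanel-Belov, Malev and Rowen proved that a multilinear polynomial taking a
nonscalar value on $n\times n$ matrices, $n\ge4$, has no central power, and
that its image has dimension at least $n^2-n+2$. We give a short
self-contained proof, the same in every characteristic, based on rearranging
the entries of one diagonal value. One further step raises the bound to
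$n^2-n+\lceil\log_2(n-1)\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let
$$p=\sum_{\sigma\in S_m}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)},
\qquad \alpha_\sigma\in K,$$
be a multilinear polynomial. We write $\Image p$ for the set of its values on
$M_n(K)$. Dimensions of such sets are those of their Zariski closures over the
algebraic closure $\overline K$.

\begin{rem}\label{basic}
Evaluation of $p$ commutes with the $K$-algebra automorphisms of $M_n(K)$, so
$\Image p$ is a union of conjugacy classes. If $K$ is infinite, then $M_n(K)$
is dense in $M_n(\overline K)$. Replacing $K$ by $\overline K$ then affects
neither the closure of $\Image p$ nor whether a given power of $p$ is
scalar-valued.
\end{rem}

The L'vov--Kaplansky conjecture asserts that $\Image p$ is a vector space; see
the survey~\cite{BMRY}. Vitas~\cite{V} has recently proved it over $\mathbb C$
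when $n$ is large compared with $m$. With no restriction on $m$, one first
tries to exclude particular kinds of counterexample.

\begin{defn}
We call $p$ a \textbf{PI} if all its values are zero, and \textbf{central} if
they are all scalar but not all zero. We call $p$ \textbf{power-central} if it
is not central but $p^\nu$ is central for some $\nu>1$.
\end{defn}

The standard example is the commutator on $M_2(K)$. For $n>2$,
Leron~\cite{L} excluded the exponents $\nu$ for which $K$ has no nontrivial
$\nu$-th root of unity; see also the discussion by \v Spenko~\cite{Sp}. Our
purpose is to give a simpler proof of the following result of Kanel-Belov,
Malev and Rowen \cite[Theorem~5]{BMR}.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $n\ge4$, and let $K$ be an
infinite field of any characteristic. If a multilinear polynomial $p$ is
neither PI nor central on $M_n(K)$, then $p$ is not power-central, and
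$\dim\Image p\ge n^2-n+2$.}
\medskip

Finite fields are covered as well: the first assertion holds for them by
Proposition~\ref{finite}, and the second, which must then be read over
$\overline K$, is contained in the theorem.

The proof in \cite{BMR} (see also \cite[\S4.2]{BMRY}) is the only earlier one
we know. It starts from a lemma on Eulerian graphs and from the description of
the linear span of $\Image p$ in \cite{BMR1}. From an off-diagonal value it
builds a value whose spectrum is proportional to the $n$-th roots of unity, and
deduces $\nu=n$. It then turns to a diagonal value and compares ratios of
consecutive entries in two orderings.

We keep four ideas from that proof: substituting matrix units, shifting their
indices cyclically, exchanging two diagonal entries, and counting dimensions by
conjugacy classes. The graphs, the description of the span, the special
spectrum, the reduction to $\nu=n$ and the ratio computation are no longer
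needed. Two observations about a nonscalar diagonal value do the work.
\begin{itemize}
\item If equal entries are placed next to each other, no nontrivial rotation
fixes the matrix. This produces a value with $n$ distinct eigenvalues
(Lemma~\ref{distinct}), even when the characteristic divides $n$, a case in
which the value built in \cite[Theorem~3]{BMR} has repeated eigenvalues.
\item If we exchange two adjacent unequal entries and subtract, the rotations
of the difference span a space of dimension $n-1$ (Lemma~\ref{large}). The
hypothesis $n\ge4$ then enters as $(n-1)/2>1$.
\end{itemize}

The second observation also leads to the bound
$n^2-n+\lceil\log_2(n-1)\rceil$ of Theorem~\ref{log}, which appears to be new.
It is not used in the proof of Theorem~\ref{main}.

\section{Diagonal values arising from the cyclic grading}

In this section $n\ge3$, and $p$ is multilinear and takes a nonscalar value on
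$M_n(K)$. Indices of the matrix units $e_{ij}$ are read modulo $n$. Put
$$R_d=\Span\{e_{i,i+d}:1\le i\le n\},\qquad d\in\mathbb Z/n\mathbb Z.$$
Then $M_n(K)=\bigoplus_d R_d$ and $R_dR_{d'}\subseteq R_{d+d'}$, and $R_0$ is
the space of diagonal matrices. Since $p$ is multilinear,
\begin{equation}\label{graded}
p(R_{d_1},\dots,R_{d_m})\subseteq R_{d_1+\dots+d_m}.
\end{equation}

\begin{defn}
A \textbf{slice} is a set of values
$\{p(a_1,\dots,a_m):a_k\in R_{d_k}\}$, where $d_1,\dots,d_m$ are fixed and
$d_1+\dots+d_m=0$.
\end{defn}

Slices are the graded form of the auxiliary maps $f$ of \cite{BMR}. This
grading has been applied to images of polynomials in \cite{CM,GM,SY}.

\begin{rem}\label{slice}
A slice consists of diagonal matrices and is closed under scalar multiples. It
is also closed under rotation of the diagonal entries, because the automorphism
$e_{ij}\mapsto e_{i+1,j+1}$ preserves every $R_d$. If $K$ is infinite, a slice
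is irreducible, being the image of a vector space under a polynomial map.
\end{rem}

The first lemma is a standard fact about matrix units (cf.\ \cite{L,BMR1}),
which we prove directly.

\begin{lemma}\label{start}
There is a nonscalar diagonal matrix $c=\operatorname{diag}(c_1,\dots,c_n)$
such that every rearrangement of $c$ lies in some slice.
\end{lemma}

\begin{proof}
Some value of $p$ has two unequal diagonal entries. Indeed, let $b$ be a
nonscalar value. If its diagonal is constant, then $b_{ij}\ne0$ for some
$i\ne j$. The conjugate $(1+e_{ji})b(1-e_{ji})$ then has $(i,i)$ entry
$b_{ii}-b_{ij}$, and $(k,k)$ entry $b_{kk}=b_{ii}$ for $k\ne i,j$.

By multilinearity, some value $c$ of $p$ on matrix units also has two unequal
diagonal entries. By \eqref{graded}, $c$ lies in $R_d$, where $d$ is the sum of
the degrees of these units. Its diagonal is nonzero, so $d=0$, and $c$ lies in
a slice. Permuting the indices of the matrix units permutes the entries of $c$,
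and the same reasoning applies.
\end{proof}

\begin{lemma}\label{distinct}
If $K$ is infinite, then $p$ has a diagonal value with $n$ distinct entries.
\end{lemma}

\begin{proof}
Rearrange $c$ so that the entries equal to $c_1$ are exactly $c_1,\dots,c_r$,
where $r<n$, and let $S$ be a slice containing $c$. Suppose that the $i$-th and
$j$-th entries agree throughout $S$. Applied to the rotations of $c$, this
gives $c_{k+j-i}=c_k$ for all $k$. But $k=r$ is the only index with
$c_k=c_1\ne c_{k+1}$, so $i=j$. Thus $S$ lies in none of the hyperplanes
$\{y:y_{ii}=y_{jj}\}$ with $i\ne j$. Being irreducible, it does not lie in
their union.
\end{proof}

\begin{lemma}\label{large}
Some slice spans a vector space of dimension at least $(n-1)/2$.
\end{lemma}

\begin{proof}
Rearrange $c$ so that $c_1\ne c_2$, and obtain $c'$ by exchanging these two
entries. Take slices $S\ni c$ and $S'\ni c'$. The space $\Span S+\Span S'$ is
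closed under rotation and contains
$$c-c'=(c_1-c_2)(e_{11}-e_{22}).$$
It therefore contains the $n-1$ independent matrices $e_{ii}-e_{i+1,i+1}$,
$1\le i<n$. So one of $S$, $S'$ is as required.
\end{proof}

\section{Multilinear power-central polynomials for $n\ge4$}

\begin{theorem}[Kanel-Belov, Malev and Rowen]\label{main}
Let $n\ge4$, and let $K$ be an infinite field of any characteristic. If a
multilinear polynomial $p$ is neither PI nor central on $M_n(K)$, then $p$ is
not power-central, and $\dim\Image p\ge n^2-n+2$.
\end{theorem}

\begin{proof}
By Remark~\ref{basic} we may take $K$ algebraically closed. Since $(n-1)/2>1$,
Lemma~\ref{large} gives a slice $S$ containing two distinct lines through $0$.
As $S$ is irreducible, $\dim S\ge2$. For each $\nu\ge1$, the diagonal matrices
with scalar $\nu$-th power form finitely many lines, namely those spanned by
diagonal matrices of $\nu$-th roots of unity. These lines cannot cover $S$, so
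$p$ is not power-central.

The closure $X$ of $\Image p$ is irreducible and invariant under conjugation.
Let $\varphi\colon X\to K^n$ record the coefficients of the characteristic
polynomial. By Lemma~\ref{distinct}, a general point of $\varphi(X)$ is a
polynomial with distinct roots. The fiber over it is a single conjugacy class,
of dimension $n^2-n$. Also, $\varphi$ is finite-to-one on diagonal matrices.
The theorem on dimensions of fibers now gives
\begin{equation}\label{count}
\dim\Image p=n^2-n+\dim\varphi(X)\ge n^2-n+\dim S,
\end{equation}
which is at least $n^2-n+2$.
\end{proof}

Over a finite field, irreducibility can be replaced by an argument of Malev
\cite[Lemma~3]{M}, which we reproduce.

\begin{prop}\label{finite}
Let $n\ge4$, and let $K$ be any field. A multilinear polynomial $p$ that is
neither PI nor central on $M_n(K)$ has a nonzero singular diagonal value. In
particular, it is not power-central.
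\end{prop}

\begin{proof}
By Lemma~\ref{large}, the domain $R_{d_1}\times\dots\times R_{d_m}$ of some
slice contains tuples $u,v$ with $p(u),p(v)$ linearly independent. Choose them
so that $J=\{k:u_k\ne v_k\}$ is as small as possible. A tuple $w\ne u,v$ with
all $w_k\in\{u_k,v_k\}$ differs from each of $u,v$ in fewer than $|J|$ places,
so $p(w)\in Kp(u)\cap Kp(v)=0$.

Fix $j\in J$. Substitute $\alpha u_j+\beta v_j$ for $x_j$, substitute $u_k+v_k$
for the other $x_k$ with $k\in J$, and substitute $u_k$ for the remaining
$x_k$. The resulting value is $\alpha p(u)+\beta p(v)$, and some
$(\alpha,\beta)\ne(0,0)$ makes its first entry zero. No positive power of this
nonzero diagonal matrix is scalar.
\end{proof}

\section{A logarithmic estimate for the dimension of the image}

So far we have used only two independent elements of the slice in
Lemma~\ref{large}. To use its whole span, we add two familiar tools: leading
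monomials, and the bound on the number of vertices of a cube in a subspace
(cf.\ Odlyzko~\cite{O}).

\begin{theorem}\label{log}
Under the hypotheses of Theorem~\ref{main},
$$\dim\Image p\ge n^2-n+\lceil\log_2(n-1)\rceil.$$
\end{theorem}

\begin{proof}
Take $K$ algebraically closed, and let $S$ be a slice whose span has dimension
$N\ge(n-1)/2$. By \eqref{count}, it suffices to show that $2^{\dim S}\ge2N$.

The diagonal entries $f_1,\dots,f_n$ of $p$ on the domain of $S$ are
polynomials in the $nm$ coordinates of that domain, and $\dim S$ is the
transcendence degree of $K[f_1,\dots,f_n]$. Their linear span has dimension
$N$, so it has a basis $g_1,\dots,g_N$ with distinct lexicographic leading
monomials. By multilinearity, the exponent vectors $v_1,\dots,v_N$ of these
monomials lie in $\{0,1\}^{nm}$ and have coordinate sum $m$.

Renumber so that $v_1,\dots,v_r$ form a basis of the rational span of all the
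$v_i$. Distinct monomials in $g_1,\dots,g_r$ then have distinct leading
monomials. Hence $g_1,\dots,g_r$ are algebraically independent, and
$\dim S\ge r$. On the other hand, the $v_i$ lie in a hyperplane missing the
origin, so their affine hull has dimension $r-1$. Some $r-1$ of the coordinates
therefore determine each point of this hull. On the $v_i$ these coordinates
take only the values $0$ and $1$, so $N\le2^{r-1}$.
\end{proof}

\begin{rem}
The bound $n^2-n+3$ is obtained in \cite[Theorem~6]{BMR} for $n\ge5$, in
characteristic not dividing $n$. Theorem~\ref{log} gives it for $n\ge6$ in
every characteristic and exceeds it for $n\ge10$. It does not recover that
bound for $n=5$.
\end{rem}

\section{Open problems}

For $n=3$, Lemma~\ref{large} guarantees only a line. Our argument therefore
does not answer the following question, recorded as open in \cite{BMRY}.

\begin{prm}
Can a multilinear polynomial be power-central on $M_3(\mathbb C)$?
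\end{prm}

The L'vov--Kaplansky conjecture predicts that the logarithm in
Theorem~\ref{log} can be replaced by $n-1$.

\begin{prm}
Can it at least be replaced by $\delta n$ for an absolute constant $\delta>0$?
\end{prm}

\end{document}
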